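\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\op}[2]{|#1\rangle\!\langle #2|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}

\title{Commuting Rank-1 Hamiltonians in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The commuting local Hamiltonian problem (CLH) lies between classical constraint satisfaction and the general local Hamiltonian problem, and it is not known to be in $\NP$. Bostanci and Hwang placed its rank-1 case in $\NP$ for 2D complexes and for a restricted family of 3D complexes. Their proofs depend on how cells meet in low dimension, and they certify that a ground state exists without describing one.

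We show that rank-1 instances have very simple ground states. Our method cuts an eigenstate along a nested sequence of boundaries, each chosen to maximize the enclosed volume minus a cost. We prove two results.
\begin{enumerate}
\item On a lattice of any fixed dimension, every joint eigenspace of commuting rank-1 terms of bounded range is spanned by \emph{tensor products of states on constant-size blocks}. The block size depends on neither the qudit dimension nor the number of terms. Hence rank-1 CLH is in $\NP$ in every dimension, with a ground state as the witness. The same holds on all graphs of polynomial growth.
\item With \emph{no geometric assumption}, and for constant locality and qudit dimension, such a ground state exists if all terms project onto product states, if all project onto genuinely entangled states, or if the ground state is unique.
\end{enumerate}
\end{abstract}

\tableofcontents

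\section{Introduction}

A local Hamiltonian with commuting terms looks almost classical, since all of its terms can be measured at once. Its ground states can nevertheless be entangled over long distances, as in the toric code. The commuting local Hamiltonian problem (CLH) asks for the ground energy of such a Hamiltonian. Whether it always has a classical witness has been open since the work of Bravyi and Vyalyi \cite{BV05}.

Most known containments in $\NP$ require very small locality or very small qudits. Bostanci and Hwang \cite{BH24} restricted the \emph{rank} of the terms instead. They showed that the problem is in $\NP$ when every term is a rank-1 projector and the terms occupy the cells of a 2D complex, or of a 3D complex satisfying several combinatorial assumptions. They asked whether their proofs can be made constructive, and what happens without geometric locality.

In this work we remove both the bound on the spatial dimension and the combinatorial assumptions. Our proof is constructive, because the witness is a ground state written out block by block. We also settle three cases of the non-geometric question.

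\subsection{On the rank-1 constraint}

We allow any number of rank-1 terms in the same region, each with its own real weight. This matters because a single rank-1 term per cell is a weak constraint: as observed in \cite{BH24}, the resulting instances on square and cubic lattices are always satisfiable. With many terms per cell, the model contains every classical local Hamiltonian. It also contains every sum of local projectors, of any rank, in which overlapping projectors have product zero. Entanglement can be unavoidable even when each term projects onto a product state, as unextendible product bases show \cite{BDM99}.

\subsection{Related results}

Bravyi and Vyalyi \cite{BV05} proved that 2-local CLH is in $\NP$. They proved the same for factorized terms on qubits, and noted that the Kochen--Specker theorem obstructs their argument for larger qudits. Aharonov and Eldar treated 3-local terms on qubits and, under a geometric assumption, on qutrits \cite{AE11}. They later gave an approximation result for locally expanding graphs \cite{AE15}.

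In 2D, Schuch \cite{Sch11} handled qubits on the square lattice. Aharonov, Kenneth and Vigdorovich \cite{AKV18} gave a constructive proof for qubits on a large class of surface complexes. Irani and Jiang \cite{IJ23} handled qutrits, and factorized terms of any qudit dimension, on the square lattice.

More recently, Faisal, Natarajan and Poremba \cite{FNP26} studied the rounding of almost commuting Hamiltonians, and Shalit and Zhandry \cite{SZ26} gave oracle evidence that CLH is not $\mathsf{BQP}$-hard. To our knowledge, \cite{BH24} remains the strongest result on rank-1 instances, and it is the closest work to ours.

\subsection{Our contributions}

A \emph{$b$-block state} is a tensor product of states on disjoint sets of at most $b$ qudits. Our main result is the following.

\begin{theorem}[Informal version of Theorem~\ref{thm:lattice} and Corollary~\ref{cor:np}]
Consider commuting rank-1 projectors of bounded range on a lattice of fixed dimension $D$. Every joint eigenspace is spanned by $O(1)$-block states. In particular, the ground energy problem is in $\NP$ for every $D$ and every qudit dimension.
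\end{theorem}

The table compares this with \cite{BH24}.

\begin{center}
\begin{tabular}{l|l|l}
 & \cite{BH24} & This work\\ \hline
Spatial dimension & $2$ or $3$ & any fixed $D$\\
Terms per cell & one & any number\\
Assumptions in 3D & qudits on edges, degree at least $4$, & bounded range\\
 & two conditions on faces & and density\\
Witness & guide to a 2-local instance & a ground state\\
State preparation & not provided & one layer of local gates
\end{tabular}
\end{center}

Our second result places no condition on the interaction graph.

\begin{theorem}[Informal version of Theorem~\ref{thm:general}]
For constant locality and qudit dimension, a commuting rank-1 Hamiltonian has an $O(1)$-block ground state if all of its terms project onto product states, if all project onto genuinely entangled states, or if its ground state is unique.
\end{theorem}

The first case gives the rank-1, constant-locality case of the factorized problem that \cite{BV05} left open for qudits.

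\paragraph{Cutting eigenstates}
We start from the observation of \cite{BH24} that two commuting rank-1 terms are either orthogonal on their overlap or share a pure state there. We deduce that, in any geometry, an eigenstate can be projected to a product across the boundary of any region, provided the boundary is allowed to move outward by one step.

\paragraph{Choosing cuts by optimization}
Making many cuts at once is harder, because a new cut can disturb an old one. We choose each cut by solving an optimization problem whose cost parameter increases from round to round. Comparing consecutive optima gives an isoperimetric inequality that confines each disturbance to a bounded region.

\subsection{Discussion and future work}

Our main theorem shows that commuting rank-1 terms on a lattice cannot enforce topological order. Suppose a joint eigenspace contains a $b$-block state and is a code of distance greater than $b$. Then all of its states agree with that state on every block, so the eigenspace is one-dimensional.

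We do not resolve rank-1 CLH on every graph. The remaining instances have super-polynomial growth, a degenerate ground space, and terms that are neither all product nor all genuinely entangled. In particular, the triangulation method of \cite{AKV18,BH24} applies to some curved surfaces of exponential growth, and our geometric result covers these only when they meet the hypothesis of Theorem~\ref{thm:cover}. We also say nothing about terms of general rank, for which the toric code rules out block ground states already in 2D.

\section{Technical overview}

\subsection{Reductions by puncturing}

The approach of \cite{AKV18,BH24} is to group qudits into large cells and apply the 2-local theorem of \cite{BV05}. This requires removing every term that meets three or more cells. In 2D such terms lie near isolated points, so it suffices to puncture holes. In 3D they lie along lines, and \cite{BH24} dig tunnels through a case analysis of how neighboring terms meet. In dimension $D$ one would have to clear a set of dimension $D-2$ while keeping all terms commuting. We avoid this task by leaving the Hamiltonian alone and modifying one of its eigenstates.

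\subsection{Our techniques}

\paragraph{One cut.}
Fix a set $X$ of qudits. Call the terms meeting $X$ \emph{released} and the others \emph{held}. A state on $Y\supseteq X$ is \emph{clean} if each held term either annihilates it or finds its own tensor factor in it. Projecting onto a clean state commutes with every held term.

Applying a released rank-1 term to a clean state gives a clean state on a larger set. We therefore let $Y$ absorb released terms for as long as some clean state overlaps our eigenstate. When this stops, the projection preserves the eigenvalues of the released terms too. The result is an eigenstate that is a product across the boundary of $Y$.

\paragraph{Many cuts.}
Cuts that cross can undo each other through entanglement swapping, so we use nested cuts $Y_1\subseteq Y_2\subseteq\cdots$. We cover $\Z^D$ by $D+1$ families of well-separated cubes, and release one family in each round. If each increment $Y_j\setminus Y_{j-1}$ stays near its cubes, then its connected components are small and we are done.

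The difficulty is that the terms along the boundary of $Y_{j-1}$ are already released. Absorption can start at one cube and run along this boundary to the next.

\paragraph{Charging for released qudits.}
To prevent this, we allow each round to release extra qudits, and we maximize $|Y|-c_j|X|$ for a cost $c_j$ that increases with $j$. Consider a piece $A$ of the increment in round $j$ that is far from that round's cubes. We show that $A$ could have been absorbed in round $j-1$, or left out in round $j$, by releasing only its boundary in addition. It was declined at the lower cost and accepted at the higher one, which forces its boundary to be a constant fraction of its volume. Such expansion cannot continue for long in a lattice. The comparison is modeled on the standard density estimates for minimal surfaces.

\paragraph{Paper overview}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} develops the cutting and splicing tools. Section~\ref{sec:lattice} proves the main theorem, and Section~\ref{sec:general} treats arbitrary graphs. Two auxiliary proofs appear in Appendix~\ref{sec:appendix}.

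\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum notation}

Let $V$ be a finite set of qudits. For $Y\subseteq V$, write $\Hil_Y$ for their joint Hilbert space. Operators on $\Hil_Y$ are extended by the identity and are said to be \emph{supported in} $Y$. For $w\in\Hil_Y$ and $\phi\in\Hil_V$, the partial inner product $\ip{w}{\phi}$ is a vector in $\Hil_{V\setminus Y}$.

A nonzero vector on a set $S$ \emph{splits at} $Y$ if it is a product across $S\cap Y$ and $S\setminus Y$. This holds trivially if either part is empty. A vector that splits at several sets is a product over their common refinement, because a tensor product of reduced states is pure only if each factor is pure.

\subsection{Rank-1 commuting Hamiltonians}

A \emph{term} is a projector $h=\op{\psi_h}{\psi_h}$, where $\psi_h$ is a unit vector on a nonempty set $S_h\subseteq V$. We say that $h$ splits at $Y$ if $\psi_h$ does. Throughout, we work with a finite family of pairwise commuting terms. Its \emph{joint eigenspaces} are
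\[
E_\lambda=\{\phi\in\Hil_V : h\phi=\lambda_h\phi \text{ for all } h\},\qquad \lambda_h\in\{0,1\}.
\]

\begin{definition}[Rank-1 CLH]
The input consists of commuting terms $h$, weights $a_h$, and thresholds $\alpha<\beta$. The weights and thresholds are rational, and each $\psi_h$ is given up to normalization as an explicit list of complex rationals. The task is to decide whether the least eigenvalue of $H=\sum_h a_hh$ is at most $\alpha$ or at least $\beta$, promised that one of these holds.
\end{definition}

The ground space of $H$ is a direct sum of joint eigenspaces, so it is enough to study the latter.

\subsection{Geometric constraints}

The \emph{interaction graph} $\Gamma$ on $V$ joins two qudits if some $S_h$ contains both. Write $B(X,i)$ for the set of qudits within distance $i$ of $X$, and let $N(X)=B(X,1)$.

\begin{definition}[Placement]
A \emph{$(D,m)$-placement} is a map $V\to\Z^D$ with at most $m$ qudits at each point, under which every $S_h$ has $\ell_\infty$-diameter at most $1$.
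\end{definition}

Any system in $\mathbb R^D$ with bounded range and bounded qudit density has such a placement with $m=O(1)$, by rescaling and rounding. This includes complexes with cells of bounded size, wherever the qudits sit. Periodic boundaries are handled by folding each coordinate, which multiplies $m$ by at most $2^D$.

\section{Tools for cutting rank-1 Hamiltonians}\label{sec:tools}

Nothing in this section depends on geometry.

\subsection{Shadows and commutation}

\begin{definition}[Shadow]
The \emph{shadow} $h^Y$ of a term $h$ on $Y$ is the projector onto the support of the reduced state of $\psi_h$ on $S_h\cap Y$. It is the identity if $S_h\cap Y=\emptyset$.
\end{definition}

We use three elementary facts.
\begin{enumerate}
\item[(S1)] If $Y\subseteq Y'$, then $h\preceq h^{Y'}\preceq h^Y$.
\item[(S2)] If $h$ splits at $Y$, then $h=h^Yh^{V\setminus Y}$.
\item[(S3)] If $O$ is supported in $Y$ and commutes with $h$, then $O$ commutes with $h^Y$.
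\end{enumerate}
For (S3), note that $O$ commutes with $\Tr_{V\setminus Y}h$, whose support projector is $h^Y$.

The next lemma is the distinction between reducing and singular commutation from \cite{BH24}. We include a short proof.

\begin{lemma}[Commutation of two terms]\label{lem:dichotomy}
Let $g$ and $h$ be commuting terms, and let $C=S_g\cap S_h$. If $gh=0$, then $g^Ch^C=0$. Otherwise $g$ and $h$ both split at $C$, and $g^C=h^C$.
\end{lemma}

\begin{proof}
If $gh=0$, tracing out $V\setminus C$ shows that the reduced states of $\psi_g$ and $\psi_h$ on $C$ have product zero. Otherwise the projector $gh$ has a unit vector on $S_g\cup S_h$ in its range. This vector equals both $\psi_g\otimes b$ and $a\otimes\psi_h$, for unit vectors $a$ on $S_g\setminus C$ and $b$ on $S_h\setminus C$. Contracting with $b$ gives $\psi_g=a\otimes\chi$, where $\chi=\ip{b}{\psi_h}$. It follows that $\psi_h=\chi\otimes b$.
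\end{proof}

\subsection{Clean states}

\begin{definition}[Frames and patterns]
A \emph{frame} is a pair $(X,Y)$ with $X\subseteq Y\subseteq N(X)$. A term is \emph{released} if its support meets $X$, and \emph{held} otherwise. A \emph{pattern} $\sigma$ assigns a bit $\sigma(g)$ to each held term $g$, where $\sigma(g)=1$ is allowed only if $g$ splits at $Y$. Define
\[
W_\sigma=\{w\in\Hil_Y : g^Yw=\sigma(g)\,w\text{ for every held } g\},
\]
and let $P_\sigma$ be the projector onto $W_\sigma$.
\end{definition}

\begin{definition}[Clean and feasible]
A vector $v\in\Hil_V$ is \emph{clean} for a frame if $P_\sigma v=v$ for some pattern $\sigma$. The frame is \emph{feasible} for $\phi\in\Hil_V$ if $P_\sigma\phi\neq0$ for some $\sigma$, or equivalently, if some clean vector is not orthogonal to $\phi$.
\end{definition}

We write $(X,Y)\le(X',Y')$ if $X\subseteq X'$ and $Y\subseteq Y'$. Every vector is clean for $(X,X)$, since the shadows of the held terms are then all the identity.

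\begin{lemma}[Commutation with patterns]\label{lem:commute}
Let $\sigma$ be a pattern for $(X,Y)$, and let $w,w'\in W_\sigma$.
\begin{enumerate}
\item[(a)] $\op{w}{w'}$ commutes with every held term.
\item[(b)] An operator supported in $Y$ that commutes with every held term also commutes with $P_\sigma$.
\item[(c)] $\op{w}{w'}$ commutes with $P_{\sigma'}$ for every pattern $\sigma'$ of every frame $(X',Y')\ge(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $O=\op{w}{w'}$ and let $g$ be held, so that $g^YO=Og^Y=\sigma(g)O$. If $\sigma(g)=0$, then $gO=Og=0$ by (S1). If $\sigma(g)=1$, then $gO=Og^{V\setminus Y}=Og$ by (S2).

(b) By (S3), the operator and its adjoint commute with $g^Y$ for each held $g$. Both therefore preserve $W_\sigma$.

(c) Every term held by $(X',Y')$ is held by $(X,Y)$. Apply (a), and then apply (b) to the larger frame.
\end{proof}

\begin{lemma}[Absorbing a term]\label{lem:absorb}
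Suppose that $v$ is clean for $(X,Y)$ and that $h$ is released. Then $(X,Y\cup S_h)$ is a frame, and $hv$ is clean for it.
\end{lemma}

\begin{proof}
Let $Y'=Y\cup S_h$. Since $S_h$ meets $X$, we have $Y'\subseteq N(X)$. Let $\sigma$ be a pattern with $P_\sigma v=v$, and fix a held term $g$. There are three cases.

\emph{Case 1: $\sigma(g)=0$.} Then $g^{Y'}v=0$ by (S1), and $h$ commutes with $g^{Y'}$ by (S3). Hence $g^{Y'}hv=0$.

\emph{Case 2: $gh=0$.} Lemma~\ref{lem:dichotomy} gives $g^{S_h}h=0$, so $g^{Y'}hv=0$ by (S1).

\emph{Case 3: $\sigma(g)=1$ and $gh\ne0$.} Now $g$ splits at both $Y$ and $S_h$. It therefore splits at $Y'$, and $g^{Y'}=g^{S_h}g^{Y\setminus S_h}$. The second factor commutes with $h$ because their supports are disjoint, and it fixes $v$ by (S1). The first factor satisfies $g^{S_h}h=h$ by Lemma~\ref{lem:dichotomy}. Hence $g^{Y'}hv=hv$.
\end{proof}

\subsection{Cutting and splicing}

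\begin{lemma}[Cutting]\label{lem:cut}
Let $\phi\in E_\lambda$, and let $\sigma$ be a pattern for $(X,Y)$ with $P_\sigma\phi\ne0$. Suppose that no frame $(X,Y')$ with $Y'\supsetneq Y$ is feasible for $\phi$. Let $w$ be any unit vector in the support of the reduced state of $P_\sigma\phi$ on $Y$. Then $w\in W_\sigma$, and $\op{w}{w}\phi$ is a nonzero vector in $E_\lambda$.
\end{lemma}

\begin{proof}
By the choice of $w$, it lies in $W_\sigma$ and $\ip{w}{\phi}=\ip{w}{P_\sigma\phi}\neq0$. Put $O=\op{w}{w}$ and $v=O\phi$. We check that $hv=\lambda_hv$ for each term $h$.

If $h$ is held, it commutes with $O$ by Lemma~\ref{lem:commute}(a), and the claim follows.

If $S_h\subseteq Y$, then $h$ commutes with $P_\sigma$ by Lemma~\ref{lem:commute}(b). Thus $(h-\lambda_h)P_\sigma\phi=0$, which gives $hw=\lambda_hw$.

Finally, let $h$ be released with $S_h\not\subseteq Y$. By Lemma~\ref{lem:absorb}, $hv=P_{\sigma'}hv$ for some pattern $\sigma'$ of $(X,Y\cup S_h)$. This frame is not feasible for $\phi$, so $P_{\sigma'}\phi=0$. By Lemma~\ref{lem:commute}(b) and (c), $P_{\sigma'}$ commutes with $h$ and with $O$. Therefore
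\[
hv=P_{\sigma'}hO\phi=hOP_{\sigma'}\phi=0 .
\]
Moreover $\lambda_h\|v\|^2=\lambda_h\ip{\phi}{v}=\ip{\phi}{hv}=0$, so $\lambda_h=0$ as required.
\end{proof}

Cleanliness is a local condition. We can therefore interpolate between two nested frames if we release the qudits along the seam.

\begin{lemma}[Splicing]\label{lem:splice}
Let $v$ be clean for two frames $(X,Y)\le(X',Y')$, and put $\Omega=(X'\setminus X)\cup(Y'\setminus Y)$. For $A\subseteq\Omega$, let $\partial A$ be the set of qudits of $A$ with a neighbor in $\Omega\setminus A$. Then
\[
X_A=X\cup(X'\cap A)\cup\partial A,\qquad Y_A=Y\cup A
\]
form a frame, and $v$ is clean for it.
\end{lemma}

\begin{proof}
Note that $Y'=Y\cup\Omega$. We have $X_A\subseteq Y_A$ and $Y\subseteq N(X_A)$. Each $u\in A$ is equal or adjacent to some $u'\in X'$. If $u'\in X\cup A$, then $u'\in X_A$. Otherwise $u'\in\Omega\setminus A$, so $u\in\partial A$. In both cases $u\in N(X_A)$, so $(X_A,Y_A)$ is a frame.

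Let $g$ be held by this frame. If $S_g$ misses $A$, then $g$ is held by $(X,Y)$ and $S_g\cap Y_A=S_g\cap Y$. If $S_g$ meets $A$, then it misses $\Omega\setminus A$, since otherwise it would meet $\partial A$. In that case $g$ is held by $(X',Y')$ and $S_g\cap Y_A=S_g\cap Y'$. Either way, the condition that $g$ places on $v$ is one that $v$ already satisfies.
\end{proof}

The last tool breaks the factors of an eigenstate into connected pieces. Its proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}[Refinement]\label{lem:refine}
Let $Z_1,\dots,Z_r$ partition $V$. Suppose that a vector of $E_\lambda$ is a product over this partition and is not orthogonal to $\phi$. Then some vector of $E_\lambda$ that is not orthogonal to $\phi$ is a product over the connected components of the induced graphs $\Gamma[Z_1],\dots,\Gamma[Z_r]$.
\end{lemma}

\section{Rank-1 CLH is in $\NP$ in every dimension}\label{sec:lattice}

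We now state the main theorem and its consequence for CLH.

\begin{theorem}[Block eigenstates on lattices]\label{thm:lattice}
For all $D,m\ge1$ there is an integer $L\le 2^{O(D)}\,m\log(2m)$ with the following property. For any family of commuting terms with a $(D,m)$-placement, every joint eigenspace is spanned by states that are products over blocks, each block lying in a cube of side $L$. In particular, these are $mL^D$-block states.
\end{theorem}

\begin{cor}\label{cor:np}
For fixed $D$ and $m$, rank-1 CLH on instances with a $(D,m)$-placement is in $\NP$, with no bound on the qudit dimension. It is $\NP$-complete for $D\ge2$. For each fixed $\rho$, the problem is also in $\NP$ on interaction graphs in which every ball of radius $i>1$ has at most $i^\rho$ vertices.
\end{cor}

Both follow from the next statement, which applies to any graph whose growth is slow up to one fixed scale.

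\begin{theorem}[Cutting along a cover]\label{thm:cover}
Suppose that $V=\Sigma_1\cup\dots\cup\Sigma_r$ and that $|N(u)|\le\Delta$ for all $u\in V$. Put $\kappa=(r+2)^2\Delta$, and let $s\geq 1$ be an integer with
\begin{equation}\label{eq:growth}
|B(u,2s)|<(1+1/\kappa)^s\qquad\text{for all }u\in V .
\end{equation}
Then for every nonzero $\phi\in E_\lambda$ there is a partition $Z_1,\dots,Z_r$ of $V$, with $Z_j\subseteq B(\Sigma_j,2s)$, such that some vector of $E_\lambda$ is a product over this partition and is not orthogonal to $\phi$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Take $r=D+1$ and $\Delta=3^Dm$, so that $\kappa=(D+3)^2\,3^Dm\ge48$. Let $s=\lceil16\kappa D\ln\kappa\rceil$ and $t=4s+1$. Then $t\le80\kappa^3\le\kappa^5$, and $\ln(1+1/\kappa)\ge1/(2\kappa)$. Hence
\[
|B(u,2s)|\le mt^D\le\kappa^{6D}<\kappa^{8D}\le(1+1/\kappa)^s,
\]
which is \eqref{eq:growth}.

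We use the standard cover of $\Z^D$ by $D+1$ families of cubes. Let $\Sigma_j$ contain a qudit at position $p$ if no coordinate of $p$ satisfies $\lfloor p_i/t\rfloor\equiv j\pmod{D+1}$. The $D$ coordinates exclude at most $D$ values of $j$, so these sets cover $V$.

The positions allowed in $\Sigma_j$ form cubes of side $Dt$ at mutual distance at least $t+1=4s+2$. If we enlarge each cube by $2s$ in every direction, the cubes remain at distance at least $2$, so no edge of $\Gamma$ joins two of them. Thus every connected subset of $B(\Sigma_j,2s)$ lies in a cube of side $L=(D+1)t$.

By Theorem~\ref{thm:cover} and Lemma~\ref{lem:refine}, no nonzero $\phi\in E_\lambda$ is orthogonal to all the block states of the stated form in $E_\lambda$. These states therefore span $E_\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
The witness is a partition into blocks of at most $mL^D$ qudits, together with a nonzero complex rational vector for each block. The verifier computes the energy of the normalized product state and accepts if it is less than $\beta$.

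We may discard qudits that lie in no term, and then every qudit dimension is at most the input length. Each block thus has polynomial dimension. Each term meets a constant number of blocks, so the energy can be computed exactly in polynomial time. Soundness is the variational principle. For completeness, take a block ground state from Theorem~\ref{thm:lattice} and round its entries to polynomially many bits, so that its energy changes by less than $\beta-\alpha$.

For hardness, the Ising ground energy problem on a two-layer square grid is $\NP$-hard \cite{Bar82}. After merging the two layers, it is a weighted sum of diagonal rank-1 terms with a $(2,1)$-placement.

For the last statement, Krauthgamer and Lee \cite{KL07} proved that a graph with the stated growth is a subgraph of $\Z^D$ for some $D=O(\rho\log\rho)$, where points at $\ell_\infty$-distance $1$ are adjacent. Each $S_h$ is a clique of $\Gamma$, so this embedding is a $(D,1)$-placement.
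\end{proof}

\subsection{Constructing the cuts}

The rest of this section proves Theorem~\ref{thm:cover}. Set $c_j=(j+1)\Delta$. For $j=0,\dots,r$, we construct increasing frames $(X_j,Y_j)$, patterns $\sigma_j$ for them, and unit vectors $w_j\in W_{\sigma_j}$ with the following properties.
\begin{enumerate}
\item[(I1)] $X_j\supseteq\Sigma_1\cup\dots\cup\Sigma_j$, and $w_j$ is a product over the sets $Z_i=Y_i\setminus Y_{i-1}$ for $i\le j$.
\item[(I2)] $\phi_j:=\op{w_j}{w_j}\phi$ is a nonzero vector in $E_\lambda$.
\item[(I3)] Every frame $(X,Y)\ge(X_j,Y_j)$ that is feasible for $\phi_j$ satisfies $|Y\setminus Y_j|\le c_j\,|X\setminus X_j|$.
\end{enumerate}
For $j=0$, take the empty frame and $w_0=1$, so that $\phi_0=\phi$. Property (I3) holds because $|Y|\le|N(X)|\le\Delta|X|$.

Now let $j\ge1$. Call a frame a \emph{candidate} if it is feasible for $\phi_{j-1}$ and is at least $(X_{j-1}\cup\Sigma_j,\;Y_{j-1}\cup\Sigma_j)$. The latter frame is itself a candidate. Indeed, its held terms miss $\Sigma_j$, so their shadows are the same as on $Y_{j-1}$, and $\phi_{j-1}$ is clean for it. Choose
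\begin{equation}\label{eq:opt}
(X_j,Y_j)\ \text{ to be a candidate that maximizes }\ |Y|-c_j|X|,
\end{equation}
and choose a pattern $\sigma_j$ with $P_{\sigma_j}\phi_{j-1}\neq0$.

By Lemma~\ref{lem:commute}(c), $P_{\sigma_j}$ commutes with $\op{w_{j-1}}{w_{j-1}}$. Hence $P_{\sigma_j}\phi_{j-1}=w_{j-1}\otimes\theta$ for some vector $\theta$. Pick a unit vector $\xi_j$ in the support of the reduced state of $\theta$ on $Z_j$, and set $w_j=w_{j-1}\otimes\xi_j$. This gives (I1).

By \eqref{eq:opt}, no frame $(X_j,Y')$ with $Y'\supsetneq Y_j$ is feasible for $\phi_{j-1}$. Lemma~\ref{lem:cut} then shows that $w_j\in W_{\sigma_j}$ and that $\op{w_j}{w_j}\phi_{j-1}=\phi_j$ is a nonzero vector in $E_\lambda$. This gives (I2).

For (I3), let $\sigma$ be a pattern of a frame $(X,Y)\ge(X_j,Y_j)$ with $P_\sigma\phi_j\ne0$. By Lemma~\ref{lem:commute}(c),
\[
P_\sigma\phi_j=\op{w_j}{w_j}P_\sigma\phi_{j-1},
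\]
so $P_\sigma\phi_{j-1}\neq0$. Thus $(X,Y)$ is a candidate, and (I3) follows from \eqref{eq:opt}.

After round $r$ we have $X_r=Y_r=V$. By (I1) and (I2), $w_r$ is a vector of $E_\lambda$ that is a product over $Z_1,\dots,Z_r$ and is not orthogonal to $\phi$. It remains to locate the sets $Z_j$.

\subsection{Confining each round}

Fix $j\ge1$, and let $\Omega=(X_j\setminus X_{j-1})\cup(Y_j\setminus Y_{j-1})$, which contains $Z_j$. For $A\subseteq\Omega$, write $\bar A=\Omega\setminus A$, and define $\partial A$ and $\partial\bar A$ as in Lemma~\ref{lem:splice}.

\begin{claim}\label{cl:iso}
If $A\subseteq\Omega$ is disjoint from $\Sigma_j$, then $|A|\le\kappa\,(|\partial A|+|\partial\bar A|)$.
\end{claim}

\begin{proof}
The vector $\phi_j$ is clean for both $(X_{j-1},Y_{j-1})$ and $(X_j,Y_j)$, and $\ip{\phi_j}{\phi_{j-1}}=\|\phi_j\|^2\ne0$. By Lemma~\ref{lem:splice}, the spliced frames $(X_A,Y_A)$ and $(X_{\bar A},Y_{\bar A})$ are both feasible for $\phi_{j-1}$. Put
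\[
x=|A\cap(X_j\setminus X_{j-1})|,\qquad y=|A\setminus Y_{j-1}|,\qquad b=|\partial A|+|\partial\bar A|,
\]
so that $|A|\le x+y$.

First apply (I3) for round $j-1$ to $(X_A,Y_A)$. This gives
\begin{equation}\label{eq:declined}
y\le c_{j-1}\,(x+|\partial A|).
\end{equation}
Next, $X_{\bar A}$ contains $\Sigma_j$ because $A$ misses $\Sigma_j$. Hence $(X_{\bar A},Y_{\bar A})$ is a candidate in round $j$. It has $|Y_{\bar A}|=|Y_j|-y$ and $|X_{\bar A}|\le|X_j|-x+|\partial\bar A|$, so \eqref{eq:opt} gives
\begin{equation}\label{eq:accepted}
c_j\,x\le y+c_j\,|\partial\bar A| .
\end{equation}
Substituting \eqref{eq:declined} into \eqref{eq:accepted} and using $c_j-c_{j-1}=\Delta$ yields $x\le(j+1)b$. Then \eqref{eq:declined} yields $y\le j(j+2)\Delta b$. Therefore $|A|\le(j+2)^2\Delta b\le\kappa b$.
\end{proof}

Suppose that some $u\in\Omega$ lies outside $B(\Sigma_j,2s)$, and let $n_i=|\Omega\cap B(u,i)|$. For $1\le i<2s$, the set $A=\Omega\cap B(u,i)$ misses $\Sigma_j$. The qudits of $\partial A$ are at distance exactly $i$ from $u$, and those of $\partial\bar A$ are at distance exactly $i+1$. Claim~\ref{cl:iso} gives
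\[
n_{i-1}\le|A|\le\kappa\,(n_{i+1}-n_{i-1}),
\qquad\text{so}\qquad
n_{i+1}\ge(1+1/\kappa)\,n_{i-1}.
\]
Since $n_0=1$, we obtain $n_{2s}\ge(1+1/\kappa)^s$, contradicting \eqref{eq:growth}. Hence $Z_j\subseteq\Omega\subseteq B(\Sigma_j,2s)$. This completes the proof of Theorem~\ref{thm:cover}. \qed

\section{Rank-1 Hamiltonians on arbitrary graphs}\label{sec:general}

We now drop all geometric assumptions. A term is \emph{product} if $\psi_h$ is a tensor product of single-qudit states. It is \emph{genuinely entangled} if it splits at no nonempty proper subset of $S_h$.

\begin{theorem}\label{thm:general}
For all $k,d\ge2$ there is a constant $b=b(k,d)$ with the following property. Consider commuting terms, each on at most $k$ qudits of dimension at most $d$. A nonzero joint eigenspace contains a $b$-block state in each of these cases:
\begin{enumerate}
\item[(i)] every term is product;
\item[(ii)] every term is genuinely entangled;
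\item[(iii)] the eigenspace is one-dimensional.
\end{enumerate}
\end{theorem}

The verifier of Corollary~\ref{cor:np} then applies unchanged.

\begin{cor}
For fixed $k$ and $d$, rank-1 CLH on arbitrary interaction graphs is in $\NP$ in cases (i) and (ii), and under the promise that the ground state is unique.
\end{cor}

We first reduce to bounded degree. The following lemma is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}[Degree reduction]\label{lem:degree}
Let $E\neq0$ be a joint eigenspace as in Theorem~\ref{thm:general}. There are a set $U\subseteq V$, a $k$-block state $\eta$ on $U$, and a commuting family of distinct terms on $V\setminus U$ with common kernel $E'\neq0$, such that $\eta\otimes E'\subseteq E$. Each new vector $\psi_h$ is a tensor factor of an original one, and each qudit lies in at most $q=q(k,d)$ new terms.
\end{lemma}

This reduction preserves each of (i)--(iii). From now on, then, $E$ is the common kernel of distinct terms, $\phi\in E$ is nonzero, and $|N(u)|\le kq$ for all $u$.

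\begin{proof}[Proof of Theorem~\ref{thm:general}(iii)]
For each qudit $u$, take a frame $(\{u\},Y)$ that is feasible for $\phi$ with $Y$ maximal. Lemma~\ref{lem:cut} gives a nonzero vector of $E$ that splits at $Y$, and this vector is a multiple of $\phi$. Thus $\phi$ is a product over the common refinement of these sets. The part containing $u$ lies in $N(u)$.
\end{proof}

\subsection{Product terms}

Here we can cut by contracting with a product vector, which creates no entanglement among the remaining qudits.

\begin{lemma}\label{lem:product}
Suppose that every term is product. For each nonzero $\phi\in E$ and each qudit $u$, there are a set $Y$ with $u\in Y\subseteq N(u)$ and vectors $w,\xi\in\Hil_Y$, with $w$ a product over single qudits, such that $\xi\otimes\ip{w}{\phi}$ is a nonzero vector in $E$.
\end{lemma}

\begin{proof}
Consider the frames $(\{u\},Y)$ that have a pattern $\sigma$ and a product vector $w\in W_\sigma$ with $\phi':=\ip{w}{\phi}\ne0$. The choice $Y=\{u\}$ qualifies. Take one with $Y$ maximal.

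Let $Q$ be the product of $I-h$ over all terms with $S_h\subseteq Y$, and put $\xi=Qw$. By Lemma~\ref{lem:commute}(b), $\xi\in W_\sigma$. Also $\ip{\xi}{\phi}=\ip{w}{Q\phi}=\phi'$, so $\xi\neq0$. Let $v=\xi\otimes\phi'=\op{\xi}{w}\phi$. Held terms annihilate $v$ by Lemma~\ref{lem:commute}(a), and terms inside $Y$ annihilate it by the choice of $Q$.

Suppose that $hv\neq0$ for a released term with $S_h\not\subseteq Y$. Let $z$ be the factor of $\psi_h$ on $S_h\setminus Y$. Then
\[
hv=(h^Y\xi)\otimes z\otimes\ip{z}{\phi'}\ne0 .
\]
By Lemma~\ref{lem:absorb}, $(h^Y\xi)\otimes z\in W_{\sigma'}$ for some pattern $\sigma'$ of $(\{u\},Y\cup S_h)$. By Lemma~\ref{lem:commute}(c), the operator $\op{w}{\xi}$ preserves $W_{\sigma'}$. Applying it gives $\|h^Y\xi\|^2\,w\otimes z\in W_{\sigma'}$. But $w\otimes z$ is a product vector with $\ip{w\otimes z}{\phi}=\ip{z}{\phi'}\neq0$, which contradicts the maximality of $Y$.
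\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Apply Lemma~\ref{lem:product} at each qudit in turn. Each application creates a tensor factor on a set $Y\ni u$ of at most $kq$ qudits. Since $w$ is a product, every earlier factor remains a factor after losing its qudits in $Y$. At the end, every qudit lies in a factor of size at most $kq$.
\end{proof}

\subsection{Genuinely entangled terms}

In this case Lemma~\ref{lem:dichotomy} shows that any two distinct overlapping terms have product zero. Let $G$ be the graph on terms that joins overlapping pairs. We may treat its components separately and ignore qudits that lie in no term, so assume that $G$ is connected.

The proof depends on whether $G$ has a long induced cycle. Induced cycles play a related role in the commuting Lov\'asz Local Lemma \cite{HLSZ19}, and the layering used in Case B is standard for graphs without long induced cycles \cite{CD00}.

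\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
\textbf{Case A: $G$ has an induced cycle $h_1,\dots,h_\ell$ with $\ell>2k$.}
Indices are taken modulo $\ell$. A qudit lies in at most two terms of the cycle, and if it lies in two, they are consecutive. Hence no term overlaps all of the $h_i$.

Order the terms by nondecreasing distance from the cycle in $G$. Assign each qudit of $S_{h_i}\cap S_{h_{i+1}}$ to $h_{i+1}$, and assign every other qudit to the first term containing it. Let $T_h\subseteq S_h$ be the set assigned to $h$. On each $T_h$ choose a unit vector in the range of $h^{T_h}$, and let $v$ be the resulting $k$-block state.

We claim that each term $g$ overlaps some $h\neq g$ with $S_g\cap S_h\subseteq T_h$.
\begin{itemize}
\item If $g=h_i$, take $h=h_{i+1}$.
\item If $g$ is off the cycle but overlaps it, take $h=h_i$, where $g$ overlaps $h_i$ but not $h_{i+1}$.
\item Otherwise, take the first term $h$ that overlaps $g$. It precedes $g$, because $g$ has a neighbor closer to the cycle.
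\end{itemize}
For this $h$ and $C=S_g\cap S_h$, (S1) gives $h^Cv=v$. Since $g\preceq g^C$ and $g^Ch^C=0$, we get $gv=0$. Thus $v\in E$.

\medskip\noindent
\textbf{Case B: every induced cycle has length at most $2k$.}
Fix a root term, and let the \emph{level} of a term be its distance from the root in $G$. We claim that if a connected set of terms lies in levels $t,\dots,t+3$, then any two of its members are at distance at most $k+8$.

This is clear for $t\le1$. For $t\geq2$, follow shortest paths from the two members toward the root, stopping at terms $g,g'$ of level $t-1$. Each path has length at most $4$. Suppose that $g$ and $g'$ are distinct and non-adjacent. Join them by a shortest path whose interior has levels at least $t$, and by a shortest path whose interior has levels at most $t-2$. The two paths form an induced cycle, so $g$ and $g'$ are at distance at most $k$. This proves the claim. As $G$ has degree at most $kq$, every such connected set has size bounded in terms of $k$ and $q$.

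Define the level of a qudit to be the least level of a term containing it. Adjacent qudits differ in level by at most $1$. Let $X$ consist of the qudits whose level is divisible by $4$, and take a frame $(X,Y)$ that is feasible for $\phi$ with $Y$ maximal. By Lemmas~\ref{lem:cut} and~\ref{lem:refine}, some nonzero vector of $E$ is a product over the components of $\Gamma[Y]$ and $\Gamma[V\setminus Y]$.

The set $Y$ contains no qudit of level $2$ modulo $4$, and its complement contains none of level $0$ modulo $4$. Each component therefore lies in three consecutive levels. The terms meeting it are connected in $G$ and lie in four consecutive levels, so the component has bounded size.
\end{proof}

\appendix
\section{Deferred proofs}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
We replace the factors one at a time. Fix $j$, and let $\zeta$ be the product of the current factors outside $Z_j$. For $\xi\in\Hil_{Z_j}$, the vector $\xi\otimes\zeta$ lies in $E_\lambda$ if and only if $M_h\xi=0$ for all $h$, where
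\[
M_h=\langle\zeta|(h-\lambda_h)^2|\zeta\rangle\succeq0 .
\]
The operator $M_h$ is supported in $S_h\cap Z_j$, which lies within one component of $\Gamma[Z_j]$. The common kernel of these operators is therefore a tensor product of subspaces, one for each component, and it is spanned by vectors that are products over the components. The functional $\xi\mapsto\ip{\phi}{\xi\otimes\zeta}$ is nonzero on this kernel, so it is nonzero on one of those vectors. Use that vector as the new factor on $Z_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}]
We apply the following two steps for as long as possible, deleting duplicate terms as they arise. Each step keeps a nonzero part of the current eigenspace.

\emph{Step 1: some term has $\lambda_h=1$.} Every vector in the eigenspace has the factor $\psi_h$. Move $S_h$ into $U$, with $\psi_h$ as a block of $\eta$. By Lemma~\ref{lem:dichotomy}, each term $g$ acts on $\psi_h\otimes\Hil_{V\setminus S_h}$ as $0$ or as $g^{V\setminus S_h}$. In the latter case $g$ splits at $S_h$, so this operator is the identity or a rank-1 term. These restrictions commute. Discard the scalar ones and keep the others with their eigenvalues.

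\emph{Step 2: all eigenvalues are $0$, and there is a large sunflower.} By this we mean more than $kd^k$ terms with distinct supports, any two of which intersect in the same nonempty set $C$. By Lemma~\ref{lem:dichotomy}, their shadows on $C$ are pairwise equal or orthogonal, so there are at most $d^k$ different shadows. Hence $k+1$ of the terms, say $h_0,\dots,h_k$, have the same shadow $\chi$. They split at $C$, and $\chi$ is a rank-1 term on $C$.

Any term $g$ misses one of the $k+1$ disjoint sets $S_{h_i}\setminus C$. For that $i$,
\[
0=[g,h_i]=[g,\chi]\otimes h_i^{V\setminus C},
\]
so $g$ commutes with $\chi$. Add $\chi$ to the family, with an eigenvalue for which the joint eigenspace is nonzero. If this eigenvalue is $1$, apply Step 1 to $\chi$. If it is $0$, replace $h_0,\dots,h_k$ by $\chi$ alone, which is valid because $h_i\preceq\chi$.

Each step either removes qudits, or keeps the qudits and reduces the number of terms. The process therefore ends, with all eigenvalues equal to $0$ and no large sunflower.

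The sunflower lemma \cite{ER60} states that among more than $\ell!\,p^\ell$ distinct sets of size $\ell$, there are $p+1$ whose pairwise intersections all coincide. Apply it with $p=kd^k$, for each $\ell\le k$, to the supports containing a given qudit. It shows that there are at most $k\cdot k!\,p^k$ such supports. Distinct terms with the same support are orthogonal, so each support carries at most $d^k$ terms. We may take $q=d^k\,k\cdot k!\,p^k$.
\end{proof}

\end{document}
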